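# The Helmberg–Rendl spectral bundle method converges linearly, in a smoothed polynomial number of iterations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectral bundle method of Helmberg and Rendl solves semidefinite programs (SDPs) by computing one eigenvector per iteration and retaining a small subspace. Only sublinear rates were known for it. We prove that it converges linearly under quadratic growth, for all proximal and descent parameters, once the retained dimension reaches the multiplicity of the optimal eigenvalue. Strict complementarity is not needed, and the memory threshold is optimal to within one vector. We then show that, after a Gaussian perturbation of size σ of the cost and right-hand side of an arbitrary trace-normalized SDP, with high probability the problem is infeasible or the method needs only poly(n, m, 1/σ)·log(1/ε) iterations. A subspace of dimension rank(X\*)+1 suffices for this. The main tools are a log-determinant potential on subspaces and a quantitative form of generic strict complementarity.

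## 1. Introduction

Let $\mathcal A:\mathbb S^n\to\mathbb R^m$ be linear, and consider

$$\max\{\langle C,X\rangle:\ \mathcal AX=b,\ \operatorname{tr}X=1,\ X\succeq0\},\tag{P}$$

$$\min_y\ f(y)=\lambda_1(C-\mathcal A^*y)+\langle b,y\rangle .\tag{D}$$

Here $\lambda_1\ge\dots\ge\lambda_n$ denote eigenvalues. Any SDP with a known bound on the trace of a solution can be put in this form.

The method of Helmberg and Rendl [HR] models $f$ by restricting $X$ to a small subspace, together with one aggregate matrix. Each iteration retains $k$ directions of the subspace and adds one new top eigenvector. Let $r$ be the largest multiplicity of the top eigenvalue at a minimizer of $f$.

### Previous results

Ding and Grimmer [DG], using general bundle theory [Ki, DR, DiG], proved an iteration bound of $O(\varepsilon^{-3})$, and $O(\varepsilon^{-1})$ under strict complementarity. They proved linear convergence for a block variant that computes at least $r$ fresh eigenvectors in every iteration. That result assumes strict complementarity, a sufficiently large proximal parameter, and a descent parameter at most $1/2$. Liao, Ding and Zheng [LDZ] proved the corresponding results for a primal version. None of these bounds improves with $k$, so they do not explain what the retained subspace achieves.

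Other fast rates concern different methods or problem classes.

- Oustry [Ou] obtains quadratic convergence using second-order information, under regularity assumptions.
- Lin and Zhang [LZ] prove linear convergence of a proximal bundle method on functions with finitely many smooth pieces. In general $\lambda_1$ is not such a function.
- Garber [Ga] gives a linearly convergent Frank–Wolfe variant with three extreme-eigenvector computations per step. It treats smooth objectives without the constraints $\mathcal AX=b$.
- ADMM converges locally linearly under strict complementarity [KJY].

Strict complementarity is generic [AHO], but this gives no control of the constants in such rates. The smoothed analyses of the low-rank Burer–Monteiro method [BBJN, PJB, CM] need rank of order $\sqrt m$, even when the solution has much smaller rank, and their unconditional bounds are polynomial in $1/\varepsilon$. Interior-point and cutting-plane methods achieve $\log(1/\varepsilon)$, but they store dense $m\times m$ or $n\times n$ matrices.

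### What is new

1. With one eigenvector per iteration and $k\ge r$, the bound under quadratic growth improves from $O(\varepsilon^{-1})$ to $O(\log(1/\varepsilon))$. Without any growth condition it improves from $O(\varepsilon^{-3})$ to $O(\varepsilon^{-1})$ (Theorem 1).
2. In the smoothed model of Spielman and Teng [ST], all constants in the linear rate are polynomial with high probability (Theorem 2).
3. With one eigenvector per iteration and $k\le r-2$, linear convergence can fail (Theorem 3).

As in [DG, LDZ], we count iterations and assume that eigenvectors and subproblem solutions are exact.

## 2. The method and the theorems

We write $\|\cdot\|$ for the operator norm and $|\cdot|$ for the Euclidean or Frobenius norm. For a symmetric matrix $H$ and a subspace $V$, $H_V$ is the compression of $H$ to $V$. Its eigenvalues and eigenvectors are the *Ritz values* and *Ritz vectors* of $H$ on $V$.

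We work with the more general objective

$$f(y)=\psi(y)+\lambda_1(G(y)).$$

Here $\psi$ is closed, proper and convex, and $G$ is affine with $\|G(y)-G(y')\|\le \frac L2|y-y'|$. We assume that the set $Y^*$ of minimizers is nonempty and compact, and write $f^*=\min f$.

Fix $\alpha>0$, $\beta\in(0,1)$, and integers $1\le k<n$ and $q\ge1$. The state consists of a center $x_t\in\operatorname{dom}\psi$, an aggregate $\bar W_t\succeq0$ of trace one, and a subspace $V_t$ with $k\le\dim V_t\le k+q$. The initial state is arbitrary. Put

$$\mathcal W_t=\{\gamma\bar W_t+S:\ \gamma\ge0,\ S\succeq0,\ \operatorname{range}S\subseteq V_t,\ \gamma+\operatorname{tr}S=1\},$$

$$f_t(y)=\psi(y)+\max_{W\in\mathcal W_t}\langle W,G(y)\rangle\le f(y).$$

**Iteration $t$.**

1. Compute a saddle point $(z_t,W_t)$ of $\psi(y)+\langle W,G(y)\rangle+\frac\alpha2|y-x_t|^2$, with $W\in\mathcal W_t$. Write $W_t=\gamma_t\bar W_t+S_t$ and $D_t=f(x_t)-f_t(z_t)$.
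2. Compute a unit top eigenvector $v_t$ of $G(z_t)$. If $f(z_t)\le f(x_t)-\beta D_t$, set $x_{t+1}=z_t$ (a *descent step*). Otherwise set $x_{t+1}=x_t$ (a *null step*).
3. Let $U_t\subseteq V_t$ be spanned by $k$ leading eigenvectors of $(S_t)_{V_t}$. Let $B_t$ be $\gamma_t\bar W_t$ plus the part of $S_t$ orthogonal to $U_t$. Set $\bar W_{t+1}=B_t/\operatorname{tr}B_t$, or keep $\bar W_t$ if $B_t=0$.
4. Let $V_{t+1}$ be spanned by $U_t$, $v_t$, and at most $q-1$ further arbitrary vectors.

The method of [HR] is the case $q=1$. For (D) the aggregate is needed only through $\mathcal A\bar W_t$ and $\langle C,\bar W_t\rangle$, so the state then has $O(nk+m)$ entries.

**Ties.** Step 3 is ambiguous when $\operatorname{rank}S_t<k$. By optimality of $W_t$, the range of $S_t$ lies in the top eigenspace of $G(z_t)_{V_t}$. So the two matrices have a common eigenbasis of $V_t$ along which both eigenvalue sequences are nonincreasing. *We keep the first $k$ vectors of such a basis.* In other words, ties are broken by Ritz value.

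This is also the ordering on the central path of the subproblem, where $S_{V_t}$ is a positive multiple of $(\xi I-G(z)_{V_t})^{-1}$ for some scalar $\xi$. Section 8 treats other tie rules.

The upper bounds use only the dimension bound and the following property:

$$W_t\in\mathcal W_{t+1},\quad\text{and $V_{t+1}$ contains $v_t$ and $k$ leading Ritz vectors of $G(z_t)$ on $V_t$.}\tag{1}$$

We measure the error by

$$E_t=f(x_t)-f^*+D_t .$$

It bounds both the objective gap and the usual stopping criterion $D_t$. It also controls the primal error, by (3) below.

**Theorem 1 (linear convergence).** Suppose $\lambda_1(G(y))$ has multiplicity at most $k$ for every $y\in Y^*$. Put

$$\delta=\tfrac12\min_{y\in Y^*}(\lambda_1-\lambda_{k+1})(G(y)),\qquad \Lambda=\max_{y\in Y^*}(\lambda_1-\lambda_n)(G(y)),\qquad \chi=\frac{L^2}{\alpha\delta}.$$

(a) Suppose $f(y)-f^*\ge\mu\operatorname{dist}(y,Y^*)^2$ whenever $f(y)\le f(x_0)$, where $\mu>0$. Put $\kappa=1+\alpha/\mu$. Then $E_t\le\varepsilon$ for all

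$$t\ \ge\ c_\beta\Big[\chi^2\kappa^3+(k+\kappa+qk^2\chi\kappa)\log\Big(2+\frac{\kappa(E_0+\Lambda)}{\varepsilon}\Big)\Big],$$

where $c_\beta$ depends only on $\beta$.

(b) Without any growth assumption, $E_t=O(1/t)$.

Strict complementarity implies the growth condition in (a) [St, DG, LDZ]. The theorem and its proof also hold with $\max\{\lambda_1,0\}$ in the objective and $\gamma+\operatorname{tr}S\le1$ in the model. They therefore cover the primal and dual $(r_p,r_c)$-methods of [DG, LDZ], with $k=r_p$, $q=r_c$ and the tie rule above.

**Theorem 2 (smoothed complexity).** Let $\mathcal A,C_0,b_0$ be arbitrary, scaled so that $\|\mathcal A^*y\|\le|y|$ and $\|C_0\|\le1$. Let $\sigma,p\in(0,1)$, and let

$$C=C_0+\sigma\Gamma,\qquad b=b_0+\sigma\zeta,$$

where $\Gamma$ and $\zeta$ are independent standard Gaussians in $\mathbb S^n$ and $\mathbb R^m$. With probability at least $1-4p$, either (P) is infeasible, or it has a unique solution $X^*$ and the following holds.

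Run the method on (D) with $q=1$, $\alpha=1$, $x_0=0$ and any $k\ge\operatorname{rank}X^*$. Then for every $\varepsilon\in(0,1)$ we have $E_t\le\varepsilon$ for all

$$t\ \ge\ c_\beta\Big[\frac{n^6m^6}{p^{11}\sigma^8}+\frac{k^2n^{5/2}m^2}{p^4\sigma^3}\log\frac{2nm}{p\sigma\varepsilon}\Big].$$

The constraint matrices are not perturbed, and no constraint qualification is assumed. A unique solution of rank $r$ satisfies $r(r+1)/2\le m+1$ [Pa], so any $k\ge\lfloor\sqrt{2m+2}\rfloor$ is large enough. We have not optimized the exponents.

**Theorem 3 (memory is necessary).** If $k+q<r$, there is an instance of (P)–(D) with unique, strictly complementary solutions and $\operatorname{rank}X^*=r$, and an initial state, for which the method with $\alpha=1$ has $\limsup_t tE_t>0$.

For $q=1$, only the case $k=r-1$ remains open.

## 3. A Lyapunov function

This section adapts classical bundle estimates [Ki, DR, DiG]. It does not use the tie rule. Define

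$$d_t=z_t-x_t,\qquad \Delta_t=z_{t+1}-z_t,\qquad e_t=f(z_t)-f_t(z_t),$$

$$w_t=D_t-\tfrac\alpha2|d_t|^2,\qquad \Psi_t=w_t+\tfrac2\beta\,(f(x_t)-f^*).$$

**Lemma 4.**

(a) $\alpha|d_t|^2\le D_t$. Hence $D_t/2\le w_t\le D_t$ and $E_t/2\le\Psi_t\le2E_t/\beta$.

(b) At a descent step, $\Psi_t-\Psi_{t+1}\ge \frac12D_t+\frac\alpha4|\Delta_t|^2$.

(c) If $x_{t+1}=x_t$, then $\Psi_t-\Psi_{t+1}\ge\frac\alpha2|\Delta_t|^2+(e_t-L|\Delta_t|)_+$. At a null step, $e_t>(1-\beta)D_t$.

(d) If $F=f(x_t)-f^*>0$, then $w_t\ge \dfrac{F^2}{2(F+\alpha\operatorname{dist}(x_t,Y^*)^2)}$.

*Proof.* Let $\ell_t(y)=\psi(y)+\langle W_t,G(y)\rangle$. The saddle point conditions and $W_t\in\mathcal W_{t+1}$ give

$$f(y)\ge f_{t+1}(y)\ge\ell_t(y)\ge f_t(z_t)-\alpha\langle d_t,y-z_t\rangle.\tag{2}$$

Taking $y=x_t$ proves (a).

(b) Here $x_{t+1}=z_t$ and $e_t\le D_t$. Taking $y=z_{t+1}$ in (2),

$$w_{t+1}\le e_t+\alpha\langle d_t,\Delta_t\rangle-\tfrac\alpha2|\Delta_t|^2\le e_t+\alpha|d_t|^2-\tfrac\alpha4|\Delta_t|^2\le2D_t-\tfrac\alpha4|\Delta_t|^2.$$

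Also $w_t\ge D_t/2$, and the second term of $\Psi_t$ falls by at least $2D_t$.

(c) By (2),

$$\ell_t(z_{t+1})+\tfrac\alpha2|d_t+\Delta_t|^2\ge f_t(z_t)+\tfrac\alpha2|d_t|^2+\tfrac\alpha2|\Delta_t|^2.$$

Hence $w_t-w_{t+1}\ge\frac\alpha2|\Delta_t|^2+(f_{t+1}-\ell_t)(z_{t+1})$. On $\operatorname{dom}\psi$, the function $f_{t+1}-\ell_t$ is nonnegative and $L$-Lipschitz. It equals $e_t$ at $z_t$, because $v_t\in V_{t+1}$. This proves the first claim. The second is the failure of the descent test.

(d) We have $w_t\ge f(x_t)-f(y)-\frac\alpha2|y-x_t|^2$ for all $y$. Let $y^*\in Y^*$ be nearest to $x_t$. Take $y=x_t+\tau(y^*-x_t)$ with $\tau=F/(F+\alpha|x_t-y^*|^2)$. By convexity, $w_t\ge\tau F-\frac\alpha2\tau^2|x_t-y^*|^2\ge\tau F/2$. ∎

For (D) we have $\alpha d_t=\mathcal AW_t-b$. Also $\ell_t(x_t)=\langle C,W_t\rangle-\alpha\langle d_t,x_t\rangle$ lies in $[f(x_t)-D_t,f(x_t)]$ by (2). So the trace-one matrix $W_t\succeq0$ satisfies

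$$|\mathcal AW_t-b|\le\sqrt{\alpha E_t},\qquad|\langle C,W_t\rangle-f^*|\le E_t+|x_t|\sqrt{\alpha E_t}.\tag{3}$$

## 4. A potential on subspaces

Lemma 4 guarantees a decrease of only order $e_t^2$ at a null step. This is the source of the sublinear bounds. We show that a null step always makes substantial progress in a second quantity, which measures the quality of the subspace.

Put $a=\delta/q$ and $\varphi(x)=x^2/(x+a)$. For $Z\succeq0$, $\eta>0$ and $\dim V\ge k$, define

$$H=I+\varphi(Z)/\eta,\qquad\Phi(V;Z,\eta)=\sum_{i=1}^k\log\nu_i(H_V),$$

where $\nu_1\le\nu_2\le\cdots$ are the eigenvalues in increasing order.

The function $\varphi$ is quadratic near zero, which makes $\Phi$ stable when $Z$ changes. It is nearly linear beyond $\delta$, which makes $\Phi$ stable when Ritz vectors are discarded.

**Lemma 5.**

(i) $0\le\Phi\le k\log(1+\|Z\|/\eta)$. Enlarging $V$ does not increase $\Phi$. Replacing $\eta$ by $\eta'\le\eta$ increases $\Phi$ by at most $k\log(\eta/\eta')$.

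(ii) For $Z,Z'\succeq0$, we have $|\Phi(V;Z',\eta)-\Phi(V;Z,\eta)|\le k\|Z'-Z\|/\sqrt{a\eta}$.

In (iii) and (iv), fix $Z$ and $\eta$, and assume $\nu_{k+1}(Z)\ge\delta$.

(iii) Let $\dim V\le k+q$, and let $U$ be spanned by $k$ lowest Ritz vectors of $Z$ on $V$. Then $\Phi(U)\le\Phi(V)+1$.

(iv) Let $\dim U=k$ and $Z_U\succeq gI$ with $g>0$. Let $v$ be a unit vector with $Zv=0$. Then

$$\Phi(U+\mathbb Rv)\le\Phi(U)-\log\frac g{2\eta}.$$

*Proof.* Part (i) follows from the Courant–Fischer theorem and $0\le\varphi(x)\le x$.

(ii) Write $\varphi(Z)=Z-aI+a^2(Z+aI)^{-1}$, and let $Q=Z(Z+aI)^{-1}$. The derivative of $\varphi$ at $Z$ in a direction $\Delta$ is

$$\dot\varphi=\Delta-(I-Q)\Delta(I-Q)=Q\Delta+(I-Q)\Delta Q.$$

Since $0\preceq Q\preceq I$ and $Q^2\preceq\varphi(Z)/a$, every vector $u$ satisfies

$$|u^\top\dot\varphi\,u|\le2\|\Delta\|\,|Qu|\,|u|\le\frac{\|\Delta\|}{\sqrt{a\eta}}\big(u^\top\varphi(Z)u+\eta|u|^2\big).$$

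Integrate along the segment from $Z$ to $Z'$. For every $u\neq0$, $\log u^\top Hu$ changes by at most $\|Z'-Z\|/\sqrt{a\eta}$. By Courant–Fischer, the same holds for each $\log\nu_i(H_V)$.

(iii) We have

$$u^\top\varphi(Z)u=\max_{u'}\{2u'^\top Zu-u'^\top(Z+aI)u'\}.$$

Restricting $u'$ to $V$ gives $\varphi(Z)_V\succeq\varphi(Z_V)$. Therefore

$$I+\varphi(Z_V)/\eta\ \preceq\ H_V\ \preceq\ I+Z_V/\eta.\tag{4}$$

Let $\theta_j=\nu_j(Z_V)$. By interlacing, $\theta_j\ge\delta$ for $j>k$. Let $U'$ be the orthogonal complement of $U$ in $V$, which is invariant under $Z_V$. Jacobi's identity for complementary minors gives

$$\det H_U=\det H_V\cdot\det\big((H_V)^{-1}\big)_{U'}.$$

By the upper bound in (4), the first factor is at most $\exp(\Phi(V))\prod_{j>k}(1+\theta_j/\eta)$. By the lower bound, the second is at most $\prod_{j>k}(1+\varphi(\theta_j)/\eta)^{-1}$. Hence

$$\Phi(U)-\Phi(V)\le\sum_{j>k}\log\frac{\theta_j}{\varphi(\theta_j)}=\sum_{j>k}\log\Big(1+\frac a{\theta_j}\Big)\le\frac{qa}\delta=1.$$

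(iv) Since $g>0$, we have $s=\operatorname{dist}(v,U)>0$. Let $U^+=U+\mathbb Rv$, and let $\theta=\nu_{k+1}(Z_{U^+})$. By interlacing, $\theta\ge\delta\ge a$.

A unit vector $u\in U$ nearest to $v$ has the form $\sqrt{1-s^2}\,v+sv'$, with $v'\in U^+$ a unit vector. As $Zv=0$,

$$g\le u^\top Zu=s^2\,v'^\top Zv'\le s^2\theta.$$

Let the columns of $Y$ be an orthonormal basis of $U$ followed by $v$. Then $\det Y^\top Y=s^2$. Since $v^\top Hv=1$, Fischer's inequality gives $\det Y^\top HY\le\det H_U$. So

$$\det H_{U^+}\le s^{-2}\det H_U\le\frac\theta g\det H_U.$$

By (4), the largest eigenvalue of $H_{U^+}$ is at least $\varphi(\theta)/\eta\ge\theta/(2\eta)$. Dividing by it gives $\exp\Phi(U^+)\le(2\eta/g)\exp\Phi(U)$. ∎

## 5. Proof of Theorem 1

Implied constants depend only on $\beta$, except in the final bound for (b). By Lemma 4, $\Psi_t$ is nonincreasing and $E_t\le2\Psi_t$. So it suffices to bound the first index $T$ with $\Psi_T\le\varepsilon$. We may assume $\Psi_0>\varepsilon$.

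**Step 1: phases.** For $1\le j\le J=\lceil\log_2(\Psi_0/\varepsilon)\rceil$, put

$$h_j=2^j\varepsilon,\qquad I_j=\{t:\ h_j/2<\Psi_t\le h_j\}.$$

In case (a), let $\kappa_j=\kappa$. In case (b), let $\kappa_j=1+\alpha R^2/h_j$, where $R$ bounds the distance to $Y^*$ on the compact set $\{f\le f(x_0)\}$. In both cases, for $t\in I_j$,

$$f(x_t)-f^*+\alpha\operatorname{dist}(x_t,Y^*)^2\le\kappa_jh_j.$$

For such $t$, either $w_t>h_j/4$ or $f(x_t)-f^*>\beta h_j/8$. With Lemma 4(d), this gives

$$D_t\ge w_t\ge g_j:=\frac{\beta^2h_j}{128\,\kappa_j}\qquad(t\in I_j).\tag{5}$$

The decrements $\Psi_t-\Psi_{t+1}$ over $I_j$ sum to at most $h_j$. So Lemma 4(b,c) yields

$$\#\{\text{descent steps in }I_j\}=O(\kappa_j),\qquad\sum_{t\in I_j}|\Delta_t|^2\le\frac{4h_j}\alpha.\tag{6}$$

By Lemma 4(c), a null step decreases $\Psi$ by at least $\min\{e_t/2,\ \alpha e_t^2/(8L^2)\}$, and $e_t>(1-\beta)g_j$. This gives the classical bound

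$$|I_j|=O\Big(\kappa_j+\frac{L^2\kappa_j^2}{\alpha h_j}\Big).\tag{7}$$

In particular $\Psi_t\to0$. Hence $d_t\to0$ and $\operatorname{dist}(z_t,Y^*)\to0$.

**Step 2: the initial iterations.** Let $t_0$ be the least index such that $\operatorname{dist}(z_t,Y^*)\le\delta/L$ for all $t\ge t_0$. It is finite and independent of $\varepsilon$. In case (a),

$$\operatorname{dist}(z_t,Y^*)^2\le2\operatorname{dist}(x_t,Y^*)^2+2|d_t|^2\le4\kappa\Psi_t/\alpha.$$

As $\Psi$ is monotone, every $t<t_0$ has $\Psi_t>\alpha\delta^2/(4\kappa L^2)$. Summing (7) over the corresponding phases gives

$$\min\{t_0,T\}=O(\kappa J+\chi^2\kappa^3).\tag{8}$$

We may now assume $T>t_0$.

**Step 3: the remaining iterations.** Let $Z(y)=\lambda_1(G(y))I-G(y)\succeq0$ and $Z_t=Z(z_t)$. The map $Z$ is $L$-Lipschitz in the operator norm. For $t\ge t_0$ we therefore have

$$\nu_{k+1}(Z_t)\ge\delta,\qquad\|Z_t\|\le2\Lambda,\qquad Z_tv_t=0.$$

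Moreover $(Z_t)_{V_t}\succeq e_tI$, because $uu^\top\in\mathcal W_t$ for every unit vector $u\in V_t$.

For $t\in I_j$ set $\eta_t=(1-\beta)g_j/41$, and set $\eta_T=\eta_{T-1}$. This sequence is nonincreasing in $t$. By (5), every null step with $t<T$ has $\log(e_t/2\eta_t)>\log20.5>3$.

Let $\Phi_t=\Phi(V_t;Z_t,\eta_t)$. For $t_0\le t<T$, we pass from $\Phi_t$ to $\Phi_{t+1}$ in four moves, using (1) and Lemma 5.

- Replace $V_t$ by the span of the $k$ retained Ritz vectors. This costs at most $1$.
- Enlarge this span to $V_{t+1}$. This costs nothing, and gains at least $3$ at a null step.
- Replace $Z_t$ by $Z_{t+1}$. This costs at most $kL|\Delta_t|/\sqrt{a\eta_t}\le1+k^2L^2|\Delta_t|^2/(4a\eta_t)$.
- Replace $\eta_t$ by $\eta_{t+1}$. This costs at most $k\log(\eta_t/\eta_{t+1})$.

Altogether,

$$\Phi_{t+1}-\Phi_t\le-1+3\cdot\mathbf 1[\text{descent step}]+\frac{qk^2L^2|\Delta_t|^2}{4\delta\eta_t}+k\log\frac{\eta_t}{\eta_{t+1}}.$$

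Sum over $t_0\le t<T$. Using (6), $\Phi_T\ge0$ and $\Phi_{t_0}\le k\log(1+2\Lambda/\eta_{t_0})$, we obtain

$$T-t_0\le k\log\frac{\eta_{t_0}+2\Lambda}{\eta_T}+O\Big((1+qk^2\chi)\sum_{j=1}^J\kappa_j\Big).$$

Here $\eta_{t_0}\le\Psi_0$ and $1/\eta_T=O(\kappa_1/\varepsilon)$.

In case (a), $\sum_j\kappa_j=\kappa J$, and adding (8) proves the claim. In case (b), $\sum_j\kappa_j\le J+\alpha R^2/\varepsilon$, so $T=O(1/\varepsilon)$. ∎

## 6. Smoothed analysis

We need inverse-polynomial lower bounds on $\mu$ and $\delta$. Both follow from the same estimate on Gaussian shifts.

Let $\omega$ be a Gaussian density on $\mathbb R^N$ with covariance $\sigma^2I$, and put $\omega_\tau(c)=\min_{|u|\le\tau}\omega(c+u)$. With $\zeta$ a standard Gaussian in $\mathbb R^N$,

$$\int\omega_\tau=\mathbb E\exp\Big(-\frac{\tau|\zeta|}\sigma-\frac{\tau^2}{2\sigma^2}\Big)\ge1-\frac{2\tau\sqrt N}\sigma.\tag{9}$$

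For $\tau\le\sigma$ this follows from $\exp(-x)\ge1-x$. For $\tau>\sigma$ it is trivial.

### Quadratic growth

The next lemma is a Gaussian form of the sliding-paraboloid argument behind the Alexandrov–Bakelman–Pucci estimate [CC].

**Lemma 6.** Let $F$ be continuous on the ball $\mathbb B=\{|y|\le R\}\subset\mathbb R^m$, and let $b$ be Gaussian with covariance $\sigma^2I$. With probability at least $1-4\mu R\sqrt m/\sigma$, there is $y_b\in\mathbb B$ such that

$$F(y)+\langle b,y\rangle\ge F(y_b)+\langle b,y_b\rangle+\mu|y-y_b|^2\qquad(y\in\mathbb B).\tag{10}$$

*Proof.* Let $\mathcal G$ be the closed set of vectors $b$ for which such a point $y_b$ exists. The point is then unique. Adding (10) for $b,b'\in\mathcal G$ gives

$$\langle b-b',y_b-y_{b'}\rangle\le-2\mu|y_b-y_{b'}|^2.$$

Expanding the square shows that $\Theta(b)=b+2\mu y_b$ is $1$-Lipschitz on $\mathcal G$.

The map $\Theta$ is onto $\mathbb R^m$. Indeed, given $c$, let $\hat y$ minimize $F(y)+\langle c,y\rangle-\mu|y|^2$ over $\mathbb B$. Then (10) holds with $b=c-2\mu\hat y$ and $y_b=\hat y$.

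A $1$-Lipschitz map does not increase Lebesgue measure. With $\tau=2\mu R$, it follows that

$$\int_{\mathbb R^m}\omega_\tau\le\int_{\mathcal G}\omega_\tau\circ\Theta\le\int_{\mathcal G}\omega.$$

Now apply (9). ∎

### Quantitative strict complementarity

Let $K=\{\mathcal AX:\ X\succeq0,\ \operatorname{tr}X=1\}$. Call $b$ *regular* if, for every $X$ feasible in (P),

$$(\mathcal A^*y+\lambda I)X=0\quad\Longrightarrow\quad(y,\lambda)=0.$$

The positive semidefinite matrices of rank $j$ form a manifold, with normal space $\{Z:ZX=0\}$ at $X$. So $b$ is regular exactly when it is a regular value of $\mathcal A$ on the trace-one part of each of these manifolds. By Sard's theorem, almost every $b$ is regular.

**Lemma 7.** Fix a regular $b\in\operatorname{int}K$, and let $C$ be Gaussian in $\mathbb S^n$ with covariance $\sigma^2I$. Almost surely (P) has a unique solution $X^*$. With probability at least $1-2n^{3/2}s/\sigma$, some solution $y^*$ of (D) satisfies

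$$Z(y^*)X^*=0,\qquad Z(y^*)\succeq s\,\Pi_{X^*},$$

where $\Pi_X$ is the orthogonal projector onto $\ker X$.

*Proof.* The optimal value is a finite convex function of $C$, whose subdifferential is the solution set of (P). It is differentiable almost everywhere. So for almost every $C$ there is a unique solution $X(C)$.

By regularity, the feasible matrices of rank $j$ form a manifold $\mathcal M_j$. Its normal space at $X$ is

$$N_X=\{\mathcal A^*y+\lambda I-Z:\ ZX=0\}.$$

Let $N_X^+\subseteq N_X$ be the convex cone obtained by requiring $Z\succeq0$. Since $b\in\operatorname{int}K$, strong duality holds and (D) has a solution. Hence $X$ is optimal for $C$ if and only if $C\in N_X^+$. In any such representation of $C$, the vector $y$ solves (D) and $Z=Z(y)$.

Note that $-\Pi_X\in N_X^+$. It thus suffices to bound the probability of the event

$$\mathcal E=\{C:\ C\in N^+_{X(C)}-s\Pi_{X(C)}\}.$$

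For $C\in N_X$, let $\mathrm{II}_X(C)$ be the second fundamental form of $\mathcal M_j$ in direction $C$. It is the quadratic form $c'(0)\mapsto\langle C,c''(0)\rangle$, for curves $c$ in $\mathcal M_j$ with $c(0)=X$. Put $\mathcal J_X(C)=|\det\mathrm{II}_X(C)|$, with an empty determinant equal to $1$.

Consider the map $(X,C)\mapsto C$ from the normal bundle of $\mathcal M_j$ to $\mathbb S^n$. Its differential is block triangular, with diagonal blocks $-\mathrm{II}_X(C)$ and the identity. Its Jacobian is therefore $\mathcal J_X(C)$, as in [CL]. The area formula and almost-everywhere uniqueness give, for measurable $u\ge0$,

$$\int_{\mathbb S^n}u(X(C),C)\,dC=\sum_j\int_{\mathcal M_j}\int_{N_X^+}u(X,C)\,\mathcal J_X(C)\,dC\,dX.\tag{11}$$

The form $\mathrm{II}_X(C)$ is linear in $C$. It is negative semidefinite for $C\in N_X^+$, because $X$ then maximizes $\langle C,\cdot\rangle$ on $\mathcal M_j$. The determinant is monotone on positive semidefinite matrices, and $-\Pi_X\in N_X^+$. Therefore

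$$\mathcal J_X(C-s\Pi_X)\ge\mathcal J_X(C)\qquad(C\in N_X^+).$$

Apply (11), translate in each fiber, and apply (11) again:

$$\begin{aligned}\Pr(\mathcal E)&=\sum_j\int_{\mathcal M_j}\int_{N_X^+}\omega(C-s\Pi_X)\,\mathcal J_X(C-s\Pi_X)\,dC\,dX\\&\ge\int_{\mathbb S^n}\omega(C-s\Pi_{X(C)})\,dC\ \ge\ \int\omega_{s\sqrt n}.\end{aligned}$$

Since $\dim\mathbb S^n\le n^2$, (9) completes the proof. ∎

### Proof of Theorem 2

We exclude four events, each of probability at most $p$.

*Size of $C$.* Since $\mathbb E|\Gamma|\le n$, Markov's inequality gives $\|C\|\le M:=2n/p$, except with probability $p$.

*Depth of $b$.* Let $\tau=p\sigma/m$, and let $u$ be a signed coordinate vector. By convexity, the set $\{b\in K:\ b+\tau u\notin K\}$ meets each line parallel to $u$ in an interval of length at most $\tau$. Its probability is therefore at most $\tau/(\sigma\sqrt{2\pi})$.

Take the union over the $2m$ choices of $u$. Except with probability $p$, either $b\notin K$, so that (P) is infeasible, or $K$ contains the ball of radius $\rho=\tau/\sqrt m$ about $b$. Assume the latter.

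For $y\ne0$, choose $X\succeq0$ of trace one with $\mathcal AX=b-\rho y/|y|$. This gives $f(y)\ge-M+\rho|y|$. So $\{f\le f(0)\}$ lies in the ball about $0$ of radius

$$R=\frac{2M}\rho=\frac{4nm^{3/2}}{p^2\sigma}.$$

*Growth.* Apply Lemma 6 conditionally on $C$. Except with probability $p$, the minimizer $y^*$ is unique and the growth condition of Theorem 1(a) holds with

$$\mu=\frac{p\sigma}{4R\sqrt m}=\frac{p^3\sigma^2}{16nm^2}.$$

*Gap.* Apply Lemma 7 conditionally on $b$, with $s=p\sigma/(2n^{3/2})$. Except with probability $p$, the top eigenvalue at $y^*$ has multiplicity $\operatorname{rank}X^*$, and $\delta\ge s/2$ for every $k\ge\operatorname{rank}X^*$.

We can take $L=2$. Hence

$$\kappa=O\Big(\frac{nm^2}{p^3\sigma^2}\Big),\qquad\chi=O\Big(\frac{n^{3/2}}{p\sigma}\Big),\qquad\Lambda\le2(M+R).$$

Finally, $K$ lies in the unit ball, so $f_0(y)\ge-M-2|y|$. This gives $w_0\le2M+2$ and $E_0=O(M)$. Substituting in Theorem 1(a) proves the theorem. ∎

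### Max-Cut

For the Max-Cut relaxation, the constraints need not be perturbed at all.

**Corollary 8.** Consider the constraints $X_{ii}=1/n$, and start from $x_0=0$. For every $C\ne0$, the dual solution $y^*$ is unique, and the method converges linearly whenever $k\ge\dim\ker Z(y^*)$.

If only $C$ is perturbed as in Theorem 2, then with probability at least $1-2p$, the method with $\alpha=q=1$ and $k\ge\operatorname{rank}X^*$ needs $\mathrm{poly}(n,1/\sigma,1/p)\log(2/\varepsilon)$ iterations.

*Proof.* Here $f(y)=\lambda_1(C-\operatorname{Diag}y)$ on the hyperplane $\sum_iy_i=0$. If $f(y)\le f(0)$, then

$$\|Z(y)\|\le\operatorname{tr}Z(y)=nf(y)-\operatorname{tr}C\le2n\|C\|.$$

Let $(X^*,y^*)$ be any optimal pair. Then $Z(y^*)X^*=0$, and $Z(y)-Z(y^*)$ is diagonal with entries $y_i-y_i^*+f(y)-f^*$. Therefore

$$f(y)-f^*=\langle Z(y),X^*\rangle\ge\frac{|Z(y)(X^*)^{1/2}|^2}{2n\|C\|}\ge\frac{|y-y^*|^2}{2n^2\|C\|}.$$

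So Theorem 1(a) applies, whether or not strict complementarity holds.

The right-hand side $b=0$ lies in $\operatorname{int}K$. It is regular, because a diagonal matrix that annihilates a feasible $X$ must vanish. So Lemma 7 bounds $\delta$, and the bound on $\|C\|$ in the proof of Theorem 2 controls $\mu$, $\Lambda$ and $E_0$. ∎

## 7. Proof of Theorem 3

The obstruction resembles the one found for Frank–Wolfe by Canon and Cullum [CaC]: useless mass in the aggregate can only be removed slowly.

Let $n=r+1$, and let $y$ range over the traceless symmetric $r\times r$ matrices. Take $\psi=0$ and $G(y)=\operatorname{diag}(y,-1)$. This is an instance of (D). Its unique solutions $y^*=0$ and $X^*=\operatorname{diag}(I/r,0)$ are strictly complementary. Take

$$x_0=0,\qquad\bar W_0=\operatorname{diag}\big((1-\xi)I/r,\ \xi\big),\qquad\xi=\frac1{200r^2}.$$

The center stays at $0$, so $E_t=D_t\ge w_t$. What will be slow is the convergence of the primal iterate and of the stopping criterion.

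Put $\xi_t=(W_t)_{nn}$. By the saddle point conditions, the upper left block of $W_t$ is $(1-\xi_t)I/r-z_t$, and

$$w_t=\xi_t+\tfrac12|z_t|^2.$$

Since $\bar W_0\in\mathcal W_0$, we have $w_0\le\xi$. By Lemma 4(c), $|\Delta_t|^2\le2(w_t-w_{t+1})$ for $t\ge0$. Set $W_{-1}=B_{-1}=\bar W_0$ and $z_{-1}=0$. Then $|z_t|$ and $|\Delta_t|$ are at most $1/(10r)$ for all $t\ge-1$.

Fix $t\ge-1$. As $\dim V_{t+1}<r$, there is a unit vector $u\in\mathbb R^r\times\{0\}$ orthogonal to $V_{t+1}$. The range of $W_t-B_t$ lies in $V_{t+1}$, so

$$u^\top B_tu=u^\top W_tu\ge\frac1{2r}.$$

Define $c_t$ by $\gamma_{t+1}\bar W_{t+1}=c_tB_t$. Since $S_{t+1}u=0$,

$$c_t=\frac{u^\top W_{t+1}u}{u^\top W_tu}\ge1-2r|\Delta_t|-2w_{t+1}\ge\frac12.$$

We have $W_{t+1}\succeq B_{t+1}\succeq c_tB_t$. Reading off the $(n,n)$ entries and using $\log(1-x)\ge-2x$ on $[0,\frac12]$,

$$w_T\ge\xi\exp\Big(-\sum_{t=-1}^{T-1}\big(4r|\Delta_t|+4w_{t+1}\big)\Big).\tag{12}$$

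Suppose $w_t=o(1/t)$. By Cauchy–Schwarz, the terms with $N\le t<2N$ contribute at most

$$4r\sqrt{2Nw_N}+4Nw_N=o(1)$$

to the sum. Adding over dyadic blocks, the sum in (12) is $o(\log T)$. Then $w_T\ge T^{-o(1)}$, a contradiction. Hence $\limsup_t tE_t>0$. ∎

## 8. Other tie rules

On nondegenerate problems, the tie rule does not affect the asymptotic conclusion, with one possible exception.

**Proposition 9.** Suppose (P) and (D) have unique, strictly complementary solutions, and $k\ge r=\operatorname{rank}X^*$. Break ties in Step 3 arbitrarily. Then $\bar W_t$ is eventually equal to a fixed matrix $\bar W$. Unless $\operatorname{range}\bar W\subseteq\operatorname{range}X^*$, the error $E_t$ tends to zero at a linear rate.

*Proof.* The bound (7) does not use the tie rule. So $z_t\to y^*$, and $W_t\to X^*$ by (3).

Since $v_{t-1}\in V_t$, the top Ritz value of $G(z_t)$ on $V_t$ is at least $\lambda_1(G(z_t))-L|\Delta_{t-1}|$. For large $t$ this exceeds $\lambda_{r+1}(G(z_t))$. By interlacing, the top Ritz eigenspace then has dimension at most $r$. Hence $\operatorname{rank}S_t\le r\le k$, and the aggregate stops changing.

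If $\operatorname{range}\bar W\not\subseteq\operatorname{range}X^*$, then $W_t\to X^*$ forces $\gamma_t\to0$. So $S_t\to X^*$, and $\operatorname{rank}S_t=r$ for large $t$. The range of $S_t$ is then the span of the $r$ leading Ritz vectors, and every tie rule retains it.

Thus (1) eventually holds with $(r,\,k+q-r)$ in place of $(k,q)$. Strict complementarity gives quadratic growth, and the proof of Theorem 1(a) applies. ∎
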